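# The integral tree representation is locally induced from affine groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robinson used a fundamental class to identify the cohomology of the space $T_n$ of fully-grown trees with the twisted Lie representation of $\Sigma_n$. We give a closed formula for this representation, valid at every prime: it is induced from a product of affine groups. The formula lifts to equivariant chain complexes, and the fundamental class lifts to a duality in equivariant stable homotopy. We then classify the non-projective summands of every modular Lie module, with their vertices, sources and Green correspondents. This answers questions of Bryant, Danz, Erdmann and Müller, and leads to a proof of the Bryant–Lim–Tan conjecture on Lie modules.

## 1. Introduction

### 1.1 Previous results

Let $\mathrm{Lie}_n$ be the multilinear part of the free Lie ring on $n$ generators, and let $\varepsilon$ be the sign representation. The space $T_n$ is $\Sigma_n$-homeomorphic to the nerve of the poset of non-trivial partitions of $[n]=\{1,\dots,n\}$ [R, 2.7]. Robinson constructs a cycle $F_n\in C_{n-3}(T_n;\varepsilon\otimes\mathrm{Lie}_n)$. His main theorem [R, 4.1] says that it induces an isomorphism
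$$\tilde H^{n-3}(T_n;\mathbb Z)\cong\varepsilon\otimes\mathrm{Lie}_n. \tag{1}$$
An equivalent isomorphism is due to Wachs [Wa]. The action of $\Sigma_{n+1}$ on $T_n$ extends $\mathrm{Lie}_n$ to the Whitehouse module $\widehat{\mathrm{Lie}}_n$.

The best results I know on the structure of (1) at a prime $p$ are the following.

* **The case $p\nmid n$.** Over a field containing a primitive $n$th root of unity, $\mathrm{Lie}_n$ is induced from a faithful character of the group $C_n$ generated by an $n$-cycle (Klyachko [K]).
* **The case $p\mid n$, $p^2\nmid n$.** Erdmann and Schocker [ES] parametrized the non-projective summands in characteristic $p$. Lim and Tan [LT] described them up to projectives and showed that the module is endo-$p$-permutation.
* **The case $p^2\mid n$.** The complexity [CHN] and the non-principal block components [BE] are known. Bryant, Danz, Erdmann and Müller [BDEM] reduced the problem of vertices and sources to $n=p^a$ and settled $n=4,8,9$, the last two by computer. They asked whether the projective-free part of $\mathrm{Lie}_{p^a}$ is always indecomposable, whether it is endo-$p$-permutation, and what its vertices and sources are.
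* **Asymptotics.** Bryant, Lim and Tan [BLT] proved that the projective part of $\mathrm{Lie}_n$ has dimension $(1-o(1))(n-1)!$ when $n$ avoids the powers of $p$. They conjectured that this restriction can be removed.
* **Topology.** Arone and Brantner [AB] determined the fixed points of $T_n$ and its restrictions to Young subgroups. Arone–Dwyer [AD] and Arone–Dwyer–Lesh [ADL] expressed its equivariant homology through the Steinberg module for special coefficients, such as those arising from odd spheres.

### 1.2 New results

For a finite poset $\mathcal L$ with $\hat0$ and $\hat1$, let $B(\mathcal L)$ be the complex whose basis in degree $r$ consists of the chains $\hat0=x_0<\dots<x_r=\hat1$. The differential deletes interior terms with alternating signs. If $\hat0\ne\hat1$, this is the reduced chain complex of $\mathcal L\setminus\{\hat0,\hat1\}$, shifted up by two.

Let $V=\mathbb F_p^d$ and $\mathrm{Aff}(V)=V\rtimes GL(V)$. For each poset below, $B(\mathcal L)$ has homology in one degree.

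| $\mathcal L$ | degree | homology |
|---|---|---|
| $\Pi_n$, all partitions of $[n]$ | $n-1$ | $\varepsilon\otimes\mathrm{Lie}_n^*$, by (1) |
| $2^{[n]}$, all subsets of $[n]$ | $n$ | $\varepsilon$ |
| linear subspaces of $V$ | $d$ | $\mathrm{St}(V)$, of rank $p^{d(d-1)/2}$ |
| $\mathrm{Fl}(V)$, affine subspaces of $V$ and $\emptyset$ | $d+1$ | $A(V)$, of rank $\alpha_d=\prod_{i=1}^d(p^i-1)$ |

Here $\mathrm{St}(V)$ is the Steinberg module, inflated to $\mathrm{Aff}(V)$, and $A(V)$ is the affine Steinberg module of Solomon [So] and Lusztig [Lu].

**Theorem A.** *Write $n=\prod_\ell \ell^{a_\ell}$ and $V_\ell=\mathbb F_\ell^{a_\ell}$. Embed $\prod_\ell\mathrm{Aff}(V_\ell)$ in $\Sigma_n$ by its action on $\prod_\ell V_\ell$, and put*
$$M_n=\mathrm{Ind}_{\prod_\ell\mathrm{Aff}(V_\ell)}^{\Sigma_n}\ \bigotimes_\ell\big(A(V_\ell)\otimes\mathrm{St}(V_\ell)\big).$$
*Then $\mathbb Z_{(p)}\otimes\mathrm{Lie}_n\cong\mathbb Z_{(p)}\otimes M_n$ for every prime $p$. Hence $\tilde H^{n-3}(T_n;\Lambda)\cong\Lambda\otimes\varepsilon\otimes M_n$ for $n\ge3$ and every commutative local ring $\Lambda$.*

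These are isomorphisms of whole modules, including their projective parts.

Now fix $p$. Write $n=p^am$ with $p\nmid m$, and put $V=\mathbb F_p^a$. Let $\Gamma=\mathrm{Aff}(V)\times\Sigma_m$, acting on $[n]=V\times[m]$. With the convention $C[r]_i=C_{i-r}$, define
$$\mathbf L_n=\mathrm{Hom}\big(B(\Pi_n),B(2^{[n]})\big)[-1],\qquad \mathbf A(V)=B(\mathrm{Fl}(V))[-\dim V-1],$$
$$\mathbf K_n=\mathrm{Ind}_\Gamma^{\Sigma_n}\big(\mathbf A(V)\otimes\mathrm{St}(V)\otimes\mathrm{Lie}_m\big),\qquad K_n=H_0(\mathbf K_n).$$
Up to a shift, $\mathbf L_n$ is the cochain complex of $T_n$, twisted by the sphere $S^\rho$ of the permutation representation $\rho=\mathbb R^n$. We identify $H_0(\mathbf L_n)$ with $\mathrm{Lie}_n$ by (1).

Let $\mathcal A$ be the nerve of $\mathrm{Fl}(V)\setminus\{\emptyset,V\}$, and let $\diamond$ denote unreduced suspension. The Steinberg and Dynkin idempotents give an idempotent $e$ with $\mathbb Z_{(p)}[\Gamma/V]e\cong\mathbb Z_{(p)}\otimes\mathrm{St}(V)\otimes\mathrm{Lie}_m$. Let $Y_n$ be the summand that $e$ cuts out of the $p$-local equivariant suspension spectrum of
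$$\Sigma_{n+}\wedge_\Gamma\big(\mathcal A^\diamond\wedge(\Gamma/V)_+\big)=\Sigma_{n+}\wedge_V\mathcal A^\diamond .$$

**Theorem B.**

1. *Over $\mathbb Z_{(p)}$, the complexes $\mathbf L_n$ and $\mathbf K_n$ are $\Sigma_n$-equivariantly chain homotopy equivalent.*
2. *For $n\geq3$ there is a map of $p$-local genuine $\Sigma_n$-spectra*
$$S^{\rho+a-2}\longrightarrow T_n^\diamond\wedge Y_n$$
*which is a Spanier–Whitehead duality of underlying spectra. Its Hurewicz image is Robinson's class $[F_n]$, under an equivariant isomorphism $H_a(Y_n)\cong\mathbb Z_{(p)}\otimes\mathrm{Lie}_n$.*

The next statement needs no localization and holds for the larger symmetric group.

**Theorem C.** *Let $n\geq 3$, and let $C$ be the reduced integral chain complex of the barycentric subdivision of $T_n$. Then $C^*\otimes C$ is $\Sigma_{n+1}$-equivariantly chain homotopy equivalent to $\widehat{\mathrm{Lie}}_n\otimes\widehat{\mathrm{Lie}}_n^*$. Moreover, there are finite $\Sigma_{n+1}$-sets $\Omega_0,\Omega_1$ with*
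$$\big(\widehat{\mathrm{Lie}}_n\otimes\widehat{\mathrm{Lie}}_n^*\big)\oplus\mathbb Z[\Omega_1]\cong\mathbb Z[\Omega_0].$$

Call a $p$-subgroup $Q\le\Sigma_n$ *standard* if it is elementary abelian and acts freely on $[n]$. There is one conjugacy class of standard subgroups of each rank $d\le a$. Writing $r=n/p^d$ and $[n]=Q\times[r]$, we have
$$N_Q:=N_{\Sigma_n}(Q)=Q^r\rtimes(GL(Q)\times\Sigma_r)\ \supseteq\ J_Q:=\mathrm{Aff}(Q)\times\Sigma_r .$$

In the last two theorems $k$ is an algebraically closed field of characteristic $p$. We write $\mathrm{Lie}(n)=k\otimes\mathrm{Lie}_n$, and $\mathrm{Lie}^{\rm pf}(n)$ for its projective-free part.

**Theorem D.** *The module $\mathrm{Lie}(n)$ is endo-$p$-permutation, and every indecomposable summand has a standard vertex. Let $Q$ be standard of rank $d\ge1$.*

1. *There is a multiplicity-preserving bijection $P\mapsto L_P$ from the indecomposable projective summands of $\mathrm{Lie}(n/p^d)$ to the indecomposable summands of $\mathrm{Lie}(n)$ with vertex $Q$.*
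2. *The source of $L_P$ is $k\otimes A(Q)$, of dimension $\prod_{i=1}^d(p^i-1)$. Its Green correspondent is $\mathrm{Ind}_{J_Q}^{N_Q}(A(Q)\otimes\mathrm{St}(Q)\otimes P)$.*
3. *For $a\ge1$, the module $\mathrm{Lie}^{\rm pf}(p^a)$ is indecomposable if and only if $a=1$ or $p^a\in\{4,8,9\}$.*

Part 2 recovers the source dimensions $21$ and $16$ computed in [BDEM] for $n=8$ and $n=9$. Part 3 shows that the previously known indecomposable cases are the only ones.

**Theorem E.** *There is $c_p>0$ such that $\dim\mathrm{Lie}^{\rm pf}(n)/(n-1)!=O(\exp(-c_pn))$ as $n\to\infty$ through all integers.*

This proves the conjecture of [BLT] stated above, with an exponential rate.

I do not claim that $\mathrm{Lie}_n\cong M_n$ over $\mathbb Z$ itself: Theorem A says that the two lattices lie in the same genus. Nor do I compute the multiplicities of the individual projective summands.

## 2. Pure complexes

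Let $G$ be a finite group. Let $R$ be $\mathbb Z_p$ or a field of characteristic $p$, and put $k=R/pR$. A *$p$-permutation module* is a summand of a finitely generated permutation $RG$-module. A module $M$ is *endo-$p$-permutation* if $\mathrm{End}_R(M)$ is a $p$-permutation module. In this section, "complex" means a bounded complex of $p$-permutation modules.

For a $p$-subgroup $Q$, put $W_Q=N_G(Q)/Q$. The Brauer quotient of $M$ is the $kW_Q$-module
$$M(Q)=M^Q\Big/\Big(pM^Q+\sum_{Q'<Q}\mathrm{Tr}_{Q'}^QM^{Q'}\Big),$$
with quotient map $\mathrm{Br}_Q$. We use the following standard facts about $p$-permutation modules [Br; T, §§11, 27].

* **(P1)** $R[X](Q)=k[X^Q]$. In particular $(R\otimes B(\mathcal L))(Q)=k\otimes B(\mathcal L^Q)$.
* **(P2)** The Brauer quotient commutes with $\otimes$ and $\mathrm{Hom}$, compatibly with composition.
* **(P3)** $M(Q)(Q'/Q)=M(Q')$ for $Q\trianglelefteq Q'$. If $M(Q)=0$ for all $Q\neq1$, then $M$ is projective.
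* **(P4)** $(\mathrm{Ind}_\Gamma^GM)(Q)=\bigoplus_{g\Gamma\in(G/\Gamma)^Q}g\otimes M(g^{-1}Qg)$ for any subgroup $\Gamma$.
* **(P5)** $\mathrm{Br}_Q\mathrm{Tr}_Q^G(x)=\mathrm{Tr}_1^{W_Q}\mathrm{Br}_Q(x)$ for $x\in M^Q$.

The next lemma is known. It goes back to Bouc; compare [Mi, §3].

**Lemma 2.1.** *If every $C(Q)$ has homology only in degree $0$, then $C$ is the direct sum of $H_0(C)$ and a contractible complex.*

*Proof.* Suppose that $f:M\to M'$ has $f(Q)$ surjective for all $Q$. By (P2), the same holds for $f_*:\mathrm{Hom}(M',M)\to\mathrm{Hom}(M',M')$. Induction on $|Q|$ and Nakayama's lemma show that $f_*$ is surjective on $Q$-fixed points. Transfer from a Sylow subgroup shows that it is surjective on $G$-fixed points. So $f$ is split surjective. Dually, $f$ is split injective if all $f(Q)$ are injective.

Apply this to the differential into the lowest term of $C$, if that term has negative degree, and to the differential out of the highest term, if that term has positive degree. Each application splits off a contractible summand and shortens the complex. ∎

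Call $C$ *pure* if each $C(Q)$ has homology in at most one degree, which may depend on $Q$. Write $H_Q(C)$ for that homology, a $kW_Q$-module. Miller [Mi] showed that the pure complexes are exactly the shifts of Rickard's endosplit $p$-permutation resolutions [Ri].

Let $C$ be pure. The case $Q=1$ shows that its homology $M$ is $R$-free and lies in one degree. By (P2) and the Künneth formula, Lemma 2.1 applies to the complex $\mathrm{End}_R(C)$. Thus
$$\mathrm{End}_R(C)\simeq\mathcal E:=\mathrm{End}_R(M), \tag{2}$$
and $\mathcal E$ is a $p$-permutation module. Taking fixed points in (2) shows that $\mathcal E^G$ is the ring of homotopy classes of equivariant chain endomorphisms of $C$. Taking Brauer quotients gives $\mathcal E(Q)=\mathrm{End}_k(H_Q(C))$. The homomorphism
$$\mathrm{Br}_Q:\mathcal E^G\to\mathrm{End}_{kW_Q}(H_Q(C)) \tag{3}$$
sends a chain map to the map it induces on $H_Q$.

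Our recognition principle is an analogue of Conlon's theorem that a $p$-permutation module is determined by the Brauer characters of its Brauer quotients.

**Proposition 2.2.** *Suppose that $C\oplus D$ is pure, and that $H_Q(C)$ and $H_Q(D)$ have the same composition factors for every $Q$. Then $C\simeq D$.*

*Proof.* The Krull–Schmidt theorem holds for complexes. Discard contractible summands and cancel isomorphic indecomposable summands of $C$ and $D$. The hypotheses persist. Now, for any equivariant chain maps $f:C\to D$ and $g:D\to C$, the composite $gf$ lies in the radical of the endomorphism ring of $C$. So $1-gf$ is invertible.

If all $H_Q(C\oplus D)$ vanish, Lemma 2.1 finishes the proof. Otherwise choose $Q$ maximal with $H_Q(C\oplus D)\ne0$, and form $\mathcal E$ for the complex $C\oplus D$. By (P3) and maximality, $\mathcal E(Q)$ is a projective $kW_Q$-module. Hence
$$\mathcal E(Q)^{W_Q}=\mathrm{Tr}_1^{W_Q}\mathcal E(Q).$$
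By Higman's criterion, $H_Q(C)$ and $H_Q(D)$ are therefore projective. By (P5), the map (3) is surjective.

Projective $kW_Q$-modules with the same composition factors are isomorphic, because the Cartan matrix is nonsingular. Lift a pair of inverse isomorphisms through (3) to chain maps $f$ and $g$. Then the automorphism $1-gf$ induces zero on $H_Q(C)\ne0$, a contradiction. ∎

The following is a case of the Puig correspondence [T, §19]. For an idempotent $i\in\mathcal E^G$, put $\bar i=\mathrm{Br}_Q(i)$ and $H_Q(iM)=\bar i\,H_Q(C)$.

**Proposition 2.3.** *Let $R=k$, and let $C$ be pure with homology $M$. Let $1=\sum_s i_s$ be a decomposition into primitive orthogonal idempotents of $\mathcal E^G$, so that $H_Q(C)=\bigoplus_sH_Q(i_sM)$.*

*If $i_sM$ has vertex $Q$, then $H_Q(i_sM)$ is indecomposable projective. Otherwise $H_Q(i_sM)$ has no nonzero projective summand. Two summands with vertex $Q$ are isomorphic if and only if their modules $H_Q$ are isomorphic.*

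*Proof.* By (P5), the map (3) carries the ideal $I=\mathrm{Tr}_Q^G\mathcal E^Q$ onto the ideal $\bar I=\mathrm{Tr}_1^{W_Q}\mathcal E(Q)$. The idempotents in $\bar I$ are the projections onto projective summands. The module $i_sM$ has vertex $Q$ exactly when $i_s\in I$ and $\bar i_s\ne0$ [T, §18].

If $i_s\notin I$, then $i_sIi_s$ is a proper ideal of a finite-dimensional local algebra. So its image $\bar i_s\bar I\bar i_s$ is nilpotent, and $H_Q(i_sM)$ has no nonzero projective summand.

If $i_s,i_t\in I$, then $H_Q(i_sM)$ is projective, and $i_t\mathcal E^Gi_s$ maps onto $\mathrm{Hom}_{kW_Q}(H_Q(i_sM),H_Q(i_tM))$. Taking $s=t$ shows that $H_Q(i_sM)$ is zero or indecomposable. Inverse isomorphisms between two nonzero such modules lift to maps whose composites are not nilpotent, and hence are automorphisms. Conversely, an isomorphism $i_sM\cong i_tM$ induces one on $H_Q$. ∎

## 3. Characters and fixed points

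We use these standard properties of the Steinberg module [H; AB]. It is projective over $\mathbb Z_{(p)}GL(V)$, so its character vanishes on non-trivial $p$-elements. Its reduction modulo $p$ is absolutely simple and self-dual. If $V=Q\oplus U$ and $\mathrm{Par}$ is the stabilizer of $Q$ in $GL(V)$, then
$$\mathrm{Res}_{\mathrm{Par}}\,\mathrm{St}(V)\cong\mathrm{Ind}_{GL(Q)\times GL(U)}^{\mathrm{Par}}\big(\mathrm{St}(Q)\otimes\mathrm{St}(U)\big). \tag{4}$$
Also, $\mathbb Z_{(p)}\otimes\mathrm{Lie}_m$ is projective when $p\nmid m$, because it is generated by the Dynkin idempotent.

The facts we need about $A(V)$ are essentially classical, and we include a proof.

**Lemma 3.1.** *Let $V=\mathbb F_p^d$.*

1. *The homology $A(V)$ of $B(\mathrm{Fl}(V))$ lies in degree $d+1$ and has rank $\alpha_d$. It is a free $\mathbb Z\Delta$-module for every subgroup $\Delta\le\mathrm{Aff}(V)$ of order prime to $p$.*
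2. *If $d\ge1$, then $A(V)^V=0$, and $\mathbb C\otimes A(V)\otimes\mathrm{St}(V)\cong\mathrm{Ind}_V^{\mathrm{Aff}(V)}\psi$ for any non-trivial linear character $\psi$ of $V$.*

*Proof.* (1) The case $d=0$ is clear. For $d\ge1$, the $p^d-1$ affine hyperplanes $U$ missing $0$ are maximal among the nonempty proper affine subspaces. Removing them leaves a poset which is contracted by $F\subseteq\mathrm{span}(F)\supseteq\{0\}$. Collapsing its nerve gives a $GL(V)$-isomorphism
$$H_i\,B(\mathrm{Fl}(V))\cong\bigoplus_UH_{i-1}\,B(\mathrm{Fl}(U)).$$
The group $\Delta$ fixes the barycentre of any orbit, and we take this point as origin. The stabilizer $\Delta_U$ acts faithfully on $U$, because $U$ spans $V$. All the assertions follow by induction on $d$.

(2) Let $\chi$ be the character of $A(V)$. By part 1, $\mathbb Z_\ell\otimes A(V)$ is projective for each prime $\ell\ne p$. So $\chi$ vanishes off the $p$-elements. For a translation $v\ne0$ we have $\mathrm{Fl}(V)^v=\mathrm{Fl}(V/\langle v\rangle)$, and the Hopf trace formula gives $\chi(v)=-\alpha_{d-1}$. Thus $\sum_{v\in V}\chi(v)=0$, which proves $A(V)^V=0$.

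The character of $A(V)\otimes\mathrm{St}(V)$ is supported on the $p$-elements with trivial linear part, that is, on $V$. Its value is $|GL(V)|$ at $0$ and $-|GL(V)|/(p^d-1)$ at the other translations. These are the values of $\mathrm{Ind}_V^{\mathrm{Aff}(V)}\psi$. ∎

**Lemma 3.2.** *The lattices $\mathrm{Lie}_n$, $K_n$ and $M_n$ have the same ordinary character.*

*Proof.* By Klyachko's theorem over $\mathbb C$ and Lemma 3.1, their characters are induced from linear characters $\lambda$ of the regular subgroups $C_n$, $V\times C_m$ and $\prod_\ell V_\ell$ respectively. In a regular subgroup, the order of an element determines its cycle type. So the induced character depends only on the sums $\sum_{\mathrm{ord}(g)=t}\lambda(g)$ for $t\mid n$.

These sums are multiplicative in $t$. In all three cases the sum is $-1$ when $t$ is prime and $0$ when $t$ is a higher prime power. ∎

The topological input is the following theorem of Arone and Brantner [AB, §1, "Fixed points"]. Its first sentence is from [ADL].

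**Theorem 3.3.** *If a $p$-subgroup $Q\le\Sigma_n$ is not standard, then $T_n^Q$ is contractible. Suppose that $Q$ is standard of rank $d\ge1$ with $r$ orbits, and let $\mathcal B$ be the Tits building of $Q$. If $r=1$, then $T_n^Q\cong\mathcal B$. If $r\ge2$, there is an $N_Q$-equivariant equivalence*
$$T_n^Q\simeq N_{Q+}\wedge_{J_Q}\big(\mathcal B^\diamond\wedge T_r^\diamond\big).$$

**Proposition 3.4.** *Extend scalars to $R$. If $Q$ is not standard, then $\mathbf L_n(Q)$ and $\mathbf K_n(Q)$ are acyclic. If $Q$ is standard of rank $d$ and $r=n/p^d$, then both have homology only in degree $-d$, and*
$$H_Q(\mathbf L_n)\cong k\otimes\mathrm{Ind}_{J_Q}^{N_Q}\big(\mathrm{St}(Q)\otimes\mathrm{Lie}_r\big),\qquad H_Q(\mathbf K_n)\cong k\otimes\mathrm{Ind}_{J_Q}^{N_Q}\big(\mathrm{St}(Q)\otimes K_r\big).$$

*Proof.* The case $Q=1$ is immediate. By (P1) and (P2),
$$\mathbf L_n(Q)=k\otimes\mathrm{Hom}\big(B(\Pi_n^Q),B(2^{[n]/Q})\big)[-1].$$
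By Theorem 3.3 this is acyclic unless $Q$ is standard. If $Q$ is standard, Theorem 3.3 and (1) show that $B(\Pi_n^Q)$ has homology
$$\mathrm{Ind}_{J_Q}^{N_Q}(\mathrm{St}(Q)\otimes\varepsilon\otimes\mathrm{Lie}_r^*)$$
in degree $r+d-1$, where $\varepsilon$ is the sign of $\Sigma_r$. The complex $B(2^{[n]/Q})$ has homology $\varepsilon$, inflated to $N_Q$, in degree $r$. The two signs cancel, and $k\otimes\mathrm{St}(Q)$ is self-dual. This gives the claim for $\mathbf L_n$.

Next put $P=\mathrm{St}(V)\otimes\mathrm{Lie}_m$, which is projective over $R[\Gamma/V]$. For $Q\le\Gamma$, we have $P(Q)=k\otimes P$ if $Q\le V$, and $P(Q)=0$ otherwise. By (P2) and (P4), $\mathbf K_n(Q)=0$ unless $Q$ is conjugate into $V$, that is, unless $Q$ is standard.

So let $Q\le V$. Since $GL(V)$ is transitive on the subgroups of rank $d$, the cosets contributing to (P4) are those in $N_Q\Gamma/\Gamma$. Also $\mathrm{Fl}(V)^Q=\mathrm{Fl}(V/Q)$. Hence $\mathbf K_n(Q)$ has homology only in degree $-d$, equal to
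$$k\otimes\mathrm{Ind}_{N_\Gamma(Q)}^{N_Q}\big(A(V/Q)\otimes\mathrm{St}(V)\otimes\mathrm{Lie}_m\big),\qquad N_\Gamma(Q)=(V\rtimes\mathrm{Par})\times\Sigma_m .$$
Write $V=Q\oplus U$, so that $V\rtimes(GL(Q)\times GL(U))=\mathrm{Aff}(Q)\times\mathrm{Aff}(U)$. By (4) and the projection formula, the homology becomes
$$k\otimes\mathrm{Ind}_{\mathrm{Aff}(Q)\times\mathrm{Aff}(U)\times\Sigma_m}^{N_Q}\big(\mathrm{St}(Q)\otimes A(U)\otimes\mathrm{St}(U)\otimes\mathrm{Lie}_m\big).$$
Now induce in stages through $J_Q=\mathrm{Aff}(Q)\times\mathrm{Sym}(U\times[m])$. The first stage gives $\mathrm{St}(Q)\otimes K_r$. ∎

## 4. Proofs of Theorems A, B and C

### Proof of Theorem B(1)

Take $R=\mathbb Z_p$. By Proposition 3.4, the complex $\mathbf L_n\oplus\mathbf K_n$ is pure. By Lemma 3.2, $k\otimes\mathrm{Lie}_r$ and $k\otimes K_r$ have the same composition factors for every $r$. So the same is true of $H_Q(\mathbf L_n)$ and $H_Q(\mathbf K_n)$ for every $Q$. Proposition 2.2 gives an equivalence $\mathbf L_n\to\mathbf K_n$ over $\mathbb Z_p$.

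Forming the module of equivariant chain maps commutes with the flat extension $\mathbb Z_{(p)}\to\mathbb Z_p$. So some equivariant chain map $f$ over $\mathbb Z_{(p)}$ is congruent modulo $p$ to this equivalence. The cone of $f$ has acyclic Brauer quotients, and is therefore contractible over $\mathbb Z_p$ by Lemma 2.1. The equation $\partial s+s\partial=1$ for an equivariant contraction $s$ is linear. By faithful flatness it has a solution over $\mathbb Z_{(p)}$. ∎

The complex $B(2^{[n]})$ is pure with homology of rank one, so by (2) it is invertible under $\otimes$ up to homotopy. Theorem B(1) therefore determines the equivariant chain homotopy type of $T_n$ itself at $p$.

### Proof of Theorem A

Since $p\nmid m$, Lemma 3.1(1), applied to each prime dividing $m$, shows that $\mathbb Z_p\otimes M_m$ is projective. By Lemma 3.2 it has the same character as the projective module $\mathbb Z_p\otimes\mathrm{Lie}_m$. So the two are isomorphic. Over $\mathbb Z_p$, induction in stages and Theorem B(1) now give
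$$M_n\cong\mathrm{Ind}_\Gamma^{\Sigma_n}\big(A(V)\otimes\mathrm{St}(V)\otimes M_m\big)\cong K_n\cong\mathrm{Lie}_n .$$
Choose an equivariant map over $\mathbb Z_{(p)}$ congruent to this isomorphism modulo $p$. Its determinant is a unit, so it is an isomorphism. Finally, every commutative local ring is a $\mathbb Z_{(p)}$-algebra for some $p$. ∎

### Proof of Theorem B(2)

Work $p$-locally. Let $G=\Sigma_n$, let $S$ be a Sylow $p$-subgroup, and put
$$\mathcal F=S^{2-a-\rho}\wedge T_n^\diamond\wedge Y_n.$$
The reduced cellular chains of $S^\rho$ and $T_n^\diamond$ are $B(2^{[n]})$ and $B(\Pi_n)[-1]$. The idempotent $e$ is a linear combination of cellular automorphisms, and on chains it cuts out $\mathbf K_n[a]$. So the cellular chain complex of $\mathcal F$ is $D=\mathrm{Hom}(\mathbf L_n,\mathbf K_n)$.

The cellular descriptions of geometric fixed points and of Bredon homology [HHR, §§2–3] give
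$$H_*(\Phi^Q\mathcal F;\mathbb F_p)=H_*(D(Q))\quad(Q\le S),\qquad \pi_0^S(H\underline{\mathbb Z}\wedge\mathcal F)=H_0(D^S).$$
By Proposition 3.4, the first group is concentrated in degree $0$. Each $\Phi^Q\mathcal F$ is a retract of a finite $p$-local spectrum, so it is connective. Induction with the isotropy separation sequence shows that $\mathcal F$ is a connective $S$-spectrum.

The fibre of the unit $\mathbb S\to H\underline{\mathbb Z}$ is connective, because the Burnside Mackey functor maps onto $\underline{\mathbb Z}$. Its smash product with $\mathcal F$ is then connective as well. Hence
$$\pi_0^S\mathcal F\longrightarrow H_0(D^S)$$
is surjective.

Let $f$ be the equivalence of part (1). Lift the class of $[G:S]^{-1}f$ to $\pi_0^S\mathcal F$, and transfer it to an element $\varphi\in\pi_0^G\mathcal F$. The Hurewicz image of $\varphi$ in $H_0(\mathcal F)=\mathrm{Hom}(\mathrm{Lie}_n,K_n)$ is
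$$[G:S]^{-1}\sum_{g\in G/S}g\cdot f_*=f_* .$$
So the adjoint map $S^{\rho+a-2}\wedge\mathbb D(T_n^\diamond)\to Y_n$, where $\mathbb D$ denotes the Spanier–Whitehead dual, is a homology isomorphism. It is therefore an equivalence of underlying spectra.

Finally, identify $H_a(Y_n)=K_n$ with $\mathrm{Lie}_n$ by $f_*$. The Hurewicz image becomes the homology class corresponding to the isomorphism (1), and this class is $[F_n]$. ∎

The spectrum $\mathbb D(\Sigma T_n^\diamond)$ is the $n$th Goodwillie derivative $\partial_n\mathrm{Id}$ of the identity functor [AM]. Smashing the equivalence above with $X^{\wedge n}$ and taking homotopy orbits gives, $p$-locally and for every spectrum $X$,
$$\big(\partial_n\mathrm{Id}\wedge(\Sigma X)^{\wedge n}\big)_{h\Sigma_n}\simeq\Sigma^{1-a}\big((\mathcal A^\diamond\wedge X^{\wedge n})_{hV}\big)e .$$
This is a counterpart, for arbitrary $X$, of the formula of [AD] for spheres.

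### Proof of Theorem C

We first show that $\mathbb Z_p\otimes C$ is pure for $\Sigma_{n+1}$, for every $p$. Let $Q\le\Sigma_{n+1}$ be a $p$-subgroup. If $Q$ fixes a label, it is conjugate into $\Sigma_n$, and Theorem 3.3 applies (or (1), if $Q=1$).

Suppose that $Q$ fixes no label. By [R, 5.2], there is an invariant subcomplex $X\subset T_{n+1}$ which is $\Sigma_{n+1}$-homotopy equivalent to $T_n$, such that $T_{n+1}/X$ is a wedge of $n+1$ spaces permuted like the labels. Thus $T_n^Q\simeq X^Q=T_{n+1}^Q$. Theorem 3.3 for $n+1$ shows that this space has reduced homology in at most one degree.

Let $E=C^*\otimes C$, a complex of permutation lattices. By Lemma 2.1, the equation $\partial s\partial=\partial$ has an equivariant solution $s$ of degree one over every $\mathbb Z_p$. This is a finite system of linear equations with integer coefficients, so it has a solution over $\mathbb Z$.

Hence $E$ is the direct sum of a contractible complex and its homology $H_0(E)=\widehat{\mathrm{Lie}}_n\otimes\widehat{\mathrm{Lie}}_n^*$. The even and odd parts of a contractible complex are isomorphic. Therefore $H_0(E)\oplus E_{\rm odd}\cong E_{\rm even}$. ∎

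**Remark.** Theorem A also determines $\mathbb Z_p\otimes\widehat{\mathrm{Lie}}_n$. The dual of Whitehouse's sequence [Wh; R, 5.1] becomes, over $\mathbb Z_p$,
$$0\to\widehat{\mathrm{Lie}}_n\to\mathrm{Ind}_{\Sigma_n}^{\Sigma_{n+1}}M_n\to M_{n+1}\to0 .$$
If $p\nmid n+1$, the last term is projective and the sequence splits. If $p\mid n+1$, the middle term is projective, so by Schanuel's lemma and Krull–Schmidt the kernel does not depend on the surjection.

## 5. Proof of Theorem D

Work over $k$. The complex $\mathbf L_n$ is pure, so $\mathrm{Lie}(n)$ is endo-$p$-permutation by (2). Propositions 2.3 and 3.4 show that all vertices are standard.

**Part 1.** Put $r=n/p^d$. We have $W_Q=O\rtimes\bar J$, where $O=Q^r/Q$ is a $p$-group and $\bar J=GL(Q)\times\Sigma_r$. For a $k\bar J$-module $X$, the $O$-coinvariants of $\mathrm{Ind}_{\bar J}^{W_Q}X$ are $X$. Taking $O$-coinvariants sends nonzero modules to nonzero modules and projectives to projectives. So this induction functor preserves and reflects indecomposability, projectivity and isomorphism.

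The outer tensor product with the simple projective module $\mathrm{St}(Q)$ has the same properties. By Proposition 3.4, the indecomposable projective summands of $H_Q(\mathbf L_n)$ are therefore the modules $\mathrm{Ind}_{J_Q}^{N_Q}(\mathrm{St}(Q)\otimes P)$. Here $P$ runs, with multiplicity, through the indecomposable projective summands of $\mathrm{Lie}(r)$. Proposition 2.3 gives the bijection, characterized by
$$H_Q(L_P)\cong\mathrm{Ind}_{J_Q}^{N_Q}(\mathrm{St}(Q)\otimes P).$$

**Part 2.** As a complex of $kQ$-modules, $\mathbf A(Q)$ is pure. For $Q'\le Q$, its Brauer quotient has homology $A(Q/Q')$ in degree $-\mathrm{rank}\,Q'$. If $Q'<Q$, the norm element of $Q/Q'$ annihilates the integral module $A(Q/Q')$, by Lemma 3.1(2). So its reduction has no nonzero projective summand. If $Q'=Q$, the homology is $k$. By Proposition 2.3, $A(Q)$ is an indecomposable $kQ$-module with vertex $Q$.

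Now put
$$\mathbf X=\mathrm{Ind}_{J_Q}^{N_Q}(\mathbf A(Q)\otimes\mathrm{St}(Q)\otimes P),\qquad X_P=H_0(\mathbf X).$$
Since $\mathrm{St}(Q)\otimes P$ is projective over $J_Q/Q$, we have $\mathbf X(Q')=0$ unless $Q'\le Q$. The restriction of $\mathbf X$ to $Q$ is a sum of copies of $\mathbf A(Q)$, because $\mathbf A(Q)$ is stable under $GL(Q)$. Comparing degrees with Proposition 3.4 shows that $\mathbf X\oplus\mathrm{Res}_{N_Q}\mathbf L_n$ is pure.

For $Q'<Q$, restriction to $Q/Q'$ shows that $H_{Q'}(\mathbf X)$ has no nonzero projective summand. On the other hand, $H_Q(\mathbf X)\cong H_Q(L_P)$ is indecomposable projective. Apply Proposition 2.3 to $\mathbf X\oplus\mathrm{Res}_{N_Q}\mathbf L_n$. It shows that $X_P$ is indecomposable with vertex $Q$, and is isomorphic to a summand of $\mathrm{Res}_{N_Q}L_P$. So $X_P$ is the Green correspondent of $L_P$. Its restriction to $Q$ is a sum of copies of $A(Q)$, which is therefore the source.

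**Part 3.** Let $\pi(r)$ be the number of indecomposable projective summands of $\mathrm{Lie}(r)$, so that $\pi(1)=1$. By part 1, $\mathrm{Lie}^{\rm pf}(p^a)$ has exactly $\sum_{j=0}^{a-1}\pi(p^j)$ indecomposable summands.

For $p^j=2,4,3$ the dimensions $1,6,2$ are smaller than the orders of the Sylow $p$-subgroups, so $\pi(p^j)=0$. For $p^j=8,9$ the projective-free parts have dimensions $816<7!$ and $1683<8!$ [BDEM], so $\pi(p^j)>0$. For $p\ge5$ we have $\dim\mathrm{Lie}^{\rm pf}(p)=p-1<(p-1)!$ [ES, §3], so $\pi(p)>0$. The assertion follows. ∎

## 6. Proof of Theorem E

Put $q=8$ if $p=2$, $q=9$ if $p=3$, and $q=p$ if $p\geq5$. Then $k\Sigma_q$ has a non-principal block, with $p$-core $(3,2,1)$, $(4,2)$ or $(p-2,2)$ respectively. So its principal block has dimension $\beta\,q!$ for some $\beta<1$.

Let $G=\Sigma_n$, and let $Q$ be standard of rank $d\ge1$. Let $L^{(d)}$ be the sum of the summands with vertex $Q$ in an indecomposable decomposition of $\mathrm{Lie}(n)$. We shall prove that
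$$\dim L^{(d)}\le n!\,\beta^{\lfloor n/q\rfloor}. \tag{5}$$
Summing over $1\le d\le a$ gives
$$\frac{\dim\mathrm{Lie}^{\rm pf}(n)}{(n-1)!}\le n\,(\log_pn)\,\beta^{\lfloor n/q\rfloor},$$
which implies the theorem.

**Step 1: an induced module containing $L^{(d)}$.** Write $A=k\otimes A(Q)$, $r=n/p^d$ and $s=\dim\mathrm{St}(Q)$. The module $\mathrm{St}(Q)^{\oplus s}$ is a summand of $kGL(Q)$. Since $\mathrm{Lie}(r)$ is cyclic, its projective part is a summand of $k\Sigma_r$. So $\bigoplus_PX_P^{\oplus s}$ is a summand of
$$\mathrm{Ind}_{J_Q}^{N_Q}(A\otimes k[J_Q/Q])=\mathrm{Ind}_Q^{N_Q}A.$$
By the Green correspondence, $(L^{(d)})^{\oplus s}$ is a summand of $kG\otimes_{kQ}A$.

**Step 2: a small idempotent.** Choose a subgroup $Z\le Q$ of order $p$. We choose $\lfloor n/q\rfloor$ disjoint $Z$-invariant subsets $\Omega_i\subseteq[n]$ of size $q$ which are permuted by $Q$, as follows. If $|Q|\ge q$, take the orbits of a subgroup of $Q$ of order $q$ containing $Z$. If $|Q|<q$, take unions of $Q$-orbits.

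Let $b_i$ be the principal block idempotent of $k\,\mathrm{Sym}(\Omega_i)$, and put $j=\prod_ib_i$. Then $j$ is an idempotent commuting with $Q$, and
$$\dim kGj=n!\,\beta^{\lfloor n/q\rfloor}.$$

For the conjugation action on a group algebra, $\mathrm{Br}_Z$ is truncation to the centralizer of $Z$. So $\mathrm{Br}_Z(b_i)$ is a central idempotent of $k[C_p\wr\Sigma_{q/p}]$ with augmentation $1$. This group has a normal $p$-subgroup containing its own centralizer, so it has only one block. Thus $\mathrm{Br}_Z(b_i)=1$ and $\mathrm{Br}_Z(j)=1$. Since $C_G(Q)\le C_G(Z)$, we also get $\mathrm{Br}_Q(j)=1$. Hence
$$1-j=\sum_{Q'<Q}\mathrm{Tr}_{Q'}^Q(x_{Q'})\qquad\text{for some } x_{Q'}\in(kG)^{Q'}.$$

**Step 3: counting dimensions.** We have
$$kG\otimes_{kQ}A=(kGj\otimes_{kQ}A)\oplus(kG(1-j)\otimes_{kQ}A).$$
For $x\in(kG)^{Q'}$, the endomorphism $g\otimes v\mapsto g\,\mathrm{Tr}_{Q'}^Q(x)\otimes v$ factors through $kG\otimes_{kQ'}A$. Indeed, it is the map
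$$g\otimes v\mapsto\sum_{u\in Q/Q'}gux\otimes u^{-1}v$$
followed by the natural projection. By Step 2, every indecomposable summand of $kG(1-j)\otimes_{kQ}A$ therefore has a vertex of order less than $|Q|$.

By Krull–Schmidt, $(L^{(d)})^{\oplus s}$ is a summand of $kGj\otimes_{kQ}A$. The right $kQ$-module $kGj$ is projective, hence free. So
$$\dim L^{(d)}\le\frac{\alpha_d}{s\,p^d}\dim kGj=\prod_{i=1}^d(1-p^{-i})\cdot n!\,\beta^{\lfloor n/q\rfloor}.$$
This proves (5). ∎

## References

* [AB] G. Arone, L. Brantner, *The action of Young subgroups on the partition complex*, Publ. Math. IHÉS 133 (2021); arXiv:1801.01491.
* [AD] G. Arone, W. Dwyer, *Partition complexes, Tits buildings and symmetric products*, Proc. London Math. Soc. 82 (2001).
* [ADL] G. Arone, W. Dwyer, K. Lesh, *Bredon homology of partition complexes*, Doc. Math. 21 (2016); arXiv:1306.0056.
* [AM] G. Arone, M. Mahowald, *The Goodwillie tower of the identity functor and the unstable periodic homotopy of spheres*, Invent. Math. 135 (1999).
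* [Br] M. Broué, *On Scott modules and p-permutation modules: an approach through the Brauer morphism*, Proc. Amer. Math. Soc. 93 (1985).
* [BDEM] R. Bryant, S. Danz, K. Erdmann, J. Müller, *Vertices of Lie modules*, J. Pure Appl. Algebra 219 (2015); arXiv:1309.2085.
* [BE] R. Bryant, K. Erdmann, *Block components of the Lie module for the symmetric group*, Algebra Number Theory 6 (2012).
* [BLT] R. Bryant, K. J. Lim, K. M. Tan, *Asymptotic behaviour of Lie powers and Lie modules*, arXiv:1009.0974.
* [CHN] F. Cohen, D. Hemmer, D. Nakano, *The Lie module and its complexity*, arXiv:1503.01545.
* [ES] K. Erdmann, M. Schocker, *Modular Lie powers and the Solomon descent algebra*, Math. Z. 253 (2006); arXiv:math/0408211.
* [HHR] M. Hill, M. Hopkins, D. Ravenel, *On the nonexistence of elements of Kervaire invariant one*, Ann. of Math. 184 (2016).
* [H] J. Humphreys, *The Steinberg representation*, Bull. Amer. Math. Soc. 16 (1987).
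* [K] A. Klyachko, *Lie elements in the tensor algebra*, Siberian Math. J. 15 (1974).
* [LT] K. J. Lim, K. M. Tan, *Periodic Lie modules*, arXiv:1501.06048.
* [Lu] G. Lusztig, *The discrete series of $GL_n$ over a finite field*, Ann. of Math. Studies 81 (1974).
* [Mi] S. Miller, *On endosplit p-permutation resolutions and Broué's conjecture for p-solvable groups*, arXiv:2408.04094.
* [Ri] J. Rickard, *Splendid equivalences: derived categories and permutation modules*, Proc. London Math. Soc. 72 (1996).
* [R] A. Robinson, *Partition complexes, duality and integral tree representations*, Algebr. Geom. Topol. 4 (2004), 943–960.
* [So] L. Solomon, *The affine group I. Bruhat decomposition*, J. Algebra 20 (1972).
* [T] J. Thévenaz, *G-algebras and modular representation theory*, Oxford University Press, 1995.
* [Wa] M. Wachs, *On the (co)homology of the partition lattice and the free Lie algebra*, Discrete Math. 193 (1998).
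* [Wh] S. Whitehouse, *The integral tree representation of the symmetric group*, J. Algebraic Combin. 13 (2001).
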